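\documentclass[preprint,aps,tightenlines,nofootinbib,fleqn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\as}{\alpha_s}
\newcommand{\bn}{{\bar n}}
\newcommand{\nn}{\nonumber}
\newcommand{\cd}{\!\cdot\!}
\newcommand{\eps}{\varepsilon}
\newcommand{\lqcd}{\Lambda_{\rm QCD}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ldme}{\langle O_{\eta_Q}\rangle}
\newcommand{\avg}[1]{\big\langle\!\big\langle #1\big\rangle\!\big\rangle}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{TMD factorization for quarkonia beyond leading power:\\
the shape functions of $pp\to\eta_Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The hadro-production of a pseudoscalar quarkonium $\eta_Q$ at low transverse momentum $q_T$ is described by two gluon transverse-momentum-dependent distributions (TMDs) and a TMD shape function, whose dependence on $q_T$ has not been calculated.
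Here the factorization theorem is extended to first order in $\lambda=\max(q_T,mv^2)/M$, for weakly coupled states and, as at leading power, in an effective theory without Glauber operators.
The known shape function differs from the local long-distance matrix element only at order $\as^2\lambda$, and this two-loop term is computed.
The dominant effect comes from a new shape function, which describes the interference of the color-singlet channel with the $P$-wave color-octet one.
It is obtained at one loop for any ratio of $q_T$ to the binding energy, with Coulomb exchange summed to all orders.
Above the binding energy it yields a correction linear in $q_T/M$, which is resummed at next-to-leading logarithmic accuracy.
It also gives the first leading-power deviation from the spectrum of a point-like particle, at order $\as^3$.
\end{abstract}

\maketitle

\section{Motivation}

Gluon transverse-momentum-dependent distributions (TMDs) are among the least known ingredients of the structure of the nucleon.
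The fusion of two gluons into a pseudoscalar quarkonium $\eta_Q$ is one of their simplest probes, because the final state is colorless and its mass $M$ is only a few GeV~\cite{Boer:2012bt}.
To use it one needs to know how much of the measured transverse momentum $q_T$ is due to the formation of the bound state.

The first one-loop studies described the bound state by a long-distance matrix element (LDME)~\cite{Ma:2012hh,Ma:2015vpt}.
Echevarria~\cite{Echevarria:2019ynx} pointed out that soft radiation and binding need not factorize, and derived a factorization theorem in which the LDME is replaced by a TMD shape function (TMDShF).
Such functions were also introduced in~\cite{Fleming:2019pzj}.
Since then the color-octet TMDShFs of lepto-production have been obtained at one loop~\cite{Boer:2023zit,Echevarria:2024idp}, soft transitions from octet to singlet have been included~\cite{Copeland:2025vop}, and shape functions have been fitted to hadronic data~\cite{Extraction}.
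Soft gluons have been shown to decouple from the bound-state dynamics at leading order in the heavy-quark velocity $v$~\cite{Copeland:2026}.
For $\eta_Q$ the two-loop amplitude~\cite{Abreu:2022cco} and the collinear cross section at next-to-next-to-leading order (NNLO)~\cite{Klein:2026,Huss:2026} are also known.

To our knowledge, the dependence of the $\eta_Q$ TMDShF on transverse momentum has never been determined, since at one loop it coincides with the LDME.
There is also a question of consistency.
A color singlet couples to soft gluons through its dipole moment, so this dependence is power suppressed and competes with the operators dropped in~\cite{Echevarria:2019ynx}.
Correlations between dipole transitions and Wilson lines have been studied for octet LDMEs~\cite{Nayak:2005rw}, for $P$-wave states~\cite{Ma:2014oha} and for total cross sections at threshold~\cite{Beneke:2010da}, but not for the $q_T$ spectrum of $\eta_Q$.

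In this paper the factorization theorem is carried to the first subleading order, where it contains three shape functions.
The leading one is an interference between the ${}^1S_0^{[1]}$ and ${}^1P_1^{[8]}$ channels, which is missed if the cross section is written as a sum over channels.
It starts at one loop, while the other two, one of which is the TMDShF of~\cite{Echevarria:2019ynx}, start at two loops.
Each is calculated at its first non-vanishing order.
The results are checked against the full-QCD matrix element for $gg\to\eta_Q g$ and the anomalous dimension of $gg\to Q\bar Q$, and are then used to resum the term linear in $q_T/M$.

\section{Factorization theorem for $pp\to\eta_Q+X$ at first subleading order}
\label{sec:fact}

Let $m$ be the heavy-quark mass and $M=2m+E$, with $E\sim-mv^2$.
We consider direct production, in the frame where the $\eta_Q$ has zero rapidity and the protons $A$ and $B$ move along $n=(1,0,0,1)$ and $\bn=(1,0,0,-1)$.
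The cross section is expanded in
\begin{equation}
\lambda=\frac{\max(q_T,\,mv^2)}{M}\,,
\end{equation}
with no ordering assumed between $q_T$ and $mv^2$ or $mv$.

The derivation relies on the power counting of soft-collinear effective theory (SCET)~\cite{Bauer:2001yt} and non-relativistic QCD~\cite{Bodwin:1994jh}.
It holds to all orders in $\as$ under two assumptions.
The first is weak coupling, $\lqcd\lesssim mv^2$ and $v\sim\as$, which is reasonable for the $\eta_b(1S)$ and marginal for the $\eta_c$.
The second, shared with~\cite{Echevarria:2019ynx}, is that Glauber operators can be left out.
At order $\lambda^0$ the pair will turn out to be inert, so they cancel as in the Drell-Yan process~\cite{Collins:2011zzd}.
Their cancellation at order $\lambda$ is not proved here.

Gluons with momentum of order $mv$ resolve the bound state, so a multipole expansion may seem to be excluded at $q_T\sim mv$.
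To see that it is not, consider a connected subgraph of gluons and light quarks, with momenta of order $k\ll m$, attached to the heavy pair.
If it touches neither a Wilson line nor the final-state cut, it is invariant under time translations and independent of $q_T$.
Such subgraphs build the potentials, the multipole couplings and the LDME.
Any other subgraph is tied to the hard vertex at $t=0$, where the Wilson lines end and the energy of real gluons is supplied, and it acts on the pair at times $t\lesssim1/k$.\footnote{This includes the region where $k\gg mv^2$ but the net energy given to the pair is of order $mv^2$. The subgraph is then expanded in that energy and becomes instantaneous at $t=0$.}
It is scaleless unless $k\lesssim\lambda M$.

The pair is created at a point, and at time $t$ its size is $r\sim\sqrt{t/m}$, the only length in the free Schr\"odinger kernel.
The potential corrects this by a relative amount $\as\sqrt{mt}$ until $t\sim1/(mv^2)$, and afterwards the size stays of order $1/(mv)$.
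For subgraphs of the second kind one therefore always has
\begin{equation}
\label{eq:kr}
kr\lesssim\sqrt{k/m}\lesssim\lambda^{1/2}\,.
\end{equation}
The same mechanism was identified by Voloshin in orthopositronium decay~\cite{Voloshin:2003hh}, and production at a point is also what drives the leading-order decoupling of~\cite{Copeland:2026}.

By \eqref{eq:kr} the pair is described by potential NRQCD~\cite{Pineda:1997bj,Brambilla:1999xf} for all $q_T\ll M$.
Its wave function $\Psi(\bm r)$ is a color matrix, and with $D_\mu=\partial_\mu+igA_\mu$ it obeys
\begin{equation}
\label{eq:schr}
i\partial_t\Psi=h\,\Psi+[gA_0,\Psi]-\tfrac12\{\bm r\cd g\bm E,\Psi\}+\dots\,,
\end{equation}
where the fields are taken at $(t,\bm 0)$.
The Hamiltonian $h$ is $h_s=\bm p^2/m+V_s$ on the singlet part and $h_o=\bm p^2/m+V_o$ on the octet part.
The matching coefficients of the dipole terms equal one at lowest order and are understood to be included in $\bm r$.

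Each dipole vertex costs $\lambda^{1/2}$, as does each factor $\bm p/m$ in the hard vertex.
Coulomb exchange, of size $\as\lambda^{-1/2}\lesssim1$, is kept to all orders.
Among the terms omitted in \eqref{eq:schr}, the chromomagnetic vertex costs $\lambda$.
So do the quadrupole and center-of-mass couplings, but these are proportional to the total color charge and cannot lead to a singlet.
Parity requires an even number of factors $\bm r$ and $\bm p$ to reach an $S$ wave.
The amplitude thus has no term of order $\lambda^{1/2}$, and the correction of order $\lambda$ to the cross section is an interference with the leading amplitude.
Besides relativistic corrections and terms in which the pair is inert, there are four candidates:
\begin{equation}
\label{eq:list}
{}^1P_1^{[8]}\xrightarrow{E1}\eta_Q\,,\qquad
{}^1S_0^{[1]}\xrightarrow{E1\,E1}\eta_Q\,,\qquad
{}^1S_0^{[8]}\xrightarrow{E1\,E1}\eta_Q\,,\qquad
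{}^3S_1^{[8]}\xrightarrow{M1}\eta_Q\,.
\end{equation}
They must be initiated by two gluons, because fermion number is conserved in each collinear sector at leading power.

For spin-singlet pairs, rotations about the beam axis allow only the component $p_z$ in the $P$ wave, and reflections fix the gluon tensor to be $\epsilon_\perp^{\mu\nu}$.
Since $p_z$ is odd under the exchange of the gluons, Bose symmetry requires a symmetric color tensor for the $S$ wave and an antisymmetric one for the $P$ wave.
Up to its normalization, the effective operator is then
\begin{align}
\label{eq:op}
&\cO=\epsilon_{\perp\mu\nu}\,(\cY_nB_{n\perp}^\nu)^a\,(\cY_\bn B_{\bn\perp}^\mu)^{a'}\,
\psi^\dagger\Big[\Big(C_1+C_v\frac{\bm p^2}{m^2}\Big)\tau_1+C_8\,\tau_8+C_P\frac{p_z}{m}\,\tau_P\Big]^{aa'}\chi\,,
\nn\\
&\tau_1^{aa'}=\frac{\delta^{aa'}}{2N_c}\,,\qquad
\tau_8^{aa'}=\frac12d^{aa'c}t^c\,,\qquad
\tau_P^{aa'}=\frac i2f^{aa'c}t^c\,.
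\end{align}
Here $B_{n\perp}$ and $B_{\bn\perp}$ are the gauge-invariant collinear gluon fields, $\psi^\dagger$ and $\chi$ create the quark and the antiquark, and
$\cY_n(x)=P\exp[-ig\int_{-\infty}^0ds\,n\cd A^e(x+sn)T^e]$ is a soft Wilson line, with $(T^e)^{aa'}=-if^{eaa'}$.
The tree amplitude for $g(k_A)g(k_B)\to Q(p_Q)\bar Q$ is the QED one times~\cite{Goebel:1980es}
\begin{equation}
\frac{k_B\cd p_Q\;t^at^{a'}+k_A\cd p_Q\;t^{a'}t^a}{k_A\cd k_B}=\tau_1+\tau_8+\beta_z\tau_P\,,
\qquad \beta_z=\frac{p_z}{\sqrt{m^2+\bm p^2}}\,.
\end{equation}
Hence $C_1=C_8=C_P=1$ at tree level, while $C_v=-2/3$~\cite{Bodwin:1994jh}.

The last entry of \eqref{eq:list} does not contribute.
Rotations allow only the spin component along $z$, so its soft matrix element contains a single chromomagnetic field along $z$.
This is odd under the reflection in the plane spanned by the beam and the impact parameter $\bm b_\perp$, and the matrix element vanishes.

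The terms of order $\lambda$ in which the pair is inert vanish as well.
They are those of an elementary spin-zero particle, and carry either one extra transverse index or one unit of boost weight in the soft sector, as in $n\cd k/n\cd q$.
The first kind would need a hard coefficient with an odd number of transverse indices, which rotations forbid.
The second kind is proportional to a vacuum matrix element whose Wilson lines are all light-like, and boost invariance sets it to zero.
This is the argument used for subleading soft terms in~\cite{Ebert:2021jhy}, and it agrees with the absence of linear corrections in the Higgs spectrum~\cite{Ebert:2018gsn}.
It does not apply to \eqref{eq:list}, where a colored pair at rest selects a frame.

It remains to solve \eqref{eq:schr} in a given soft field.
The $A_0$ term is removed by an adjoint Wilson line $\Phi$ along the time axis, which turns $g\bm E$ into $\bm\cE^c(t)=\Phi^{ce}(0,t)\,g\bm E^e(t,\bm0)$.
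Each dipole vertex then acts as $\Psi\to\frac i2\{\bm r\cd\bm\cE,\Psi\}$.
We apply up to two of them to the bracket in \eqref{eq:op}, take twice the color trace, project on the real wave function $\phi$ of the $\eta_Q$ and divide by $\phi(0)$.
The result is
\begin{align}
\label{eq:amp}
{\mathcal A}^{aa'}&=\delta^{aa'}\Big(C_1+C_v\frac Em\Big)
-\frac{iC_P}{2m}f^{aa'c}\int_0^\infty\!dt\,\cK_P(t)\,\cE_z^c(t)
\nn\\
&\quad-\int_{12}\Big[\frac{C_1}{2N_c}\delta^{aa'}\delta^{ef}\,\cK_1+\frac{C_8}{4}d^{aa'c}d^{cef}\,\cK_8\Big]\,
\bm\cE^e(t_2)\cd\bm\cE^f(t_1)\,,
\end{align}
where $\int_{12}=\int_0^\infty dt_2\int_0^{t_2}dt_1$ and the equation of motion has been used to replace $\bm p^2$ by $mE$~\cite{Gremm:1997dq}.
The kernels are
\begin{align}
\label{eq:kernels}
\cK_P(t)&=-\frac{i}{\phi(0)}\,\langle\phi|\,z\,e^{-i(h_o-E)t}\,p_z\,|\bm r=0\rangle\,,
\nn\\
\cK_{1(8)}(t_2,t_1)&=\frac{1}{\phi(0)}\,\langle\phi|\,z\,e^{-i(h_o-E)(t_2-t_1)}\,z\,e^{-i(h_{s(o)}-E)t_1}\,|\bm r=0\rangle\,.
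\end{align}

All terms in \eqref{eq:op} contain the same collinear fields, whose proton matrix elements are diagonal in color.
In the interference of \eqref{eq:amp} with the leading amplitude the four Wilson lines therefore join into a single matrix $W$, which defines the average
\begin{equation}
\label{eq:avg}
W=\cY_n(0)\,\cY_n^\dagger(\bm b_\perp)\,\cY_\bn(\bm b_\perp)\,\cY_\bn^\dagger(0)\,,\qquad
\avg{X^{aa'}}=\frac{\langle0|W^{aa'}X^{aa'}|0\rangle}{\langle0|W^{aa}|0\rangle}\,.
\end{equation}
The fields of the lines at $\bm b_\perp$ are anti-time ordered and stand to the left, and all others are time ordered.
The denominator is $N_c^2-1$ times the usual soft function.
It combines with the collinear matrix elements into the standard gluon TMDs $\tilde G^{\mu\nu}$~\cite{Echevarria:2015uaa}, exactly as in~\cite{Echevarria:2019ynx}.
What is left are three shape functions of $b_T=|\bm b_\perp|$:
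\begin{align}
\label{eq:Sigmas}
\Sigma_P&=-\frac{i}{2m}\int_0^\infty\!dt\,\cK_P(t)\,\avg{f^{aa'c}\,\cE_z^c(t)}\,,
\nn\\
\Sigma_1&=-\frac{1}{2N_c}\int_{12}\cK_1\,\Big[\avg{\delta^{aa'}\bm\cE^c(t_2)\cd\bm\cE^c(t_1)}-\langle0|\bm\cE^c(t_2)\cd\bm\cE^c(t_1)|0\rangle\Big]\,,
\nn\\
\Sigma_8&=-\frac14\int_{12}\cK_8\,\avg{d^{aa'c}d^{cef}\,\bm\cE^e(t_2)\cd\bm\cE^f(t_1)}\,.
\end{align}
The vacuum term subtracted in $\Sigma_1$ shifts the mass and promotes $2N_c\,\phi(0)^2$ to the LDME
$\ldme=\langle0|\chi^\dagger\psi\,a_{\eta_Q}^\dagger a_{\eta_Q}\psi^\dagger\chi|0\rangle$.
The TMDs are already free from rapidity divergences, so the $\Sigma_i$ must be too.

Adding the conjugate interference, the cross section becomes
\begin{align}
\label{eq:main}
\frac{d\sigma}{dy\,d^2q_\perp}&=\sigma_0\,H(M^2,\mu^2)\,\ldme
\int\frac{d^2\bm b_\perp}{(2\pi)^2}\,e^{i\bm q_\perp\cdot\bm b_\perp}\,R(b_T;\mu)
\nn\\
&\quad\times2\,\epsilon_{\perp\mu\nu}\epsilon_{\perp\rho\sigma}\,
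\tilde G_{g/A}^{\sigma\nu}(x_A,\bm b_\perp,S_A;\zeta_A,\mu)\,
\tilde G_{g/B}^{\rho\mu}(x_B,\bm b_\perp,S_B;\zeta_B,\mu)\,,
\\
\label{eq:R}
R(b_T;\mu)&=1+2\,\re\Big[c_v\frac Em+\Sigma_1+c_8\Sigma_8+c_P\Sigma_P\Big]+\cO(\lambda^2)\,.
\end{align}
Here $H=|C_1|^2$, $c_i=C_i/C_1$, $x_{A,B}=Me^{\pm y}/\sqrt s$, $\zeta_A\zeta_B=M^4$, $S_{A,B}$ are the proton spins, and $\sigma_0=\pi^3\as^2/(18\,s\,m^2M)$ for $N_c=3$.

Equations \eqref{eq:main} and \eqref{eq:R} are the extended factorization theorem.
Keeping only $C_1$ in \eqref{eq:op} gives back the theorem of~\cite{Echevarria:2019ynx}, whose TMDShF is thus
\begin{equation}
\label{eq:old}
\tilde S_{\eta_Q}\big[{}^1S_0^{[1]}\big](b_T;\mu)=\ldme\,\big[1+2\,\re\Sigma_1+\cO(\lambda^2)\big]\,.
\end{equation}
At order $\lambda^0$ it equals the LDME to all orders in $\as$, also for $q_T\sim mv$.
Its $b_T$ dependence is of the same order in $\lambda$ as $\Sigma_8$ and $\Sigma_P$, and has to be kept together with them.

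No twist-three TMD appears in \eqref{eq:main}.
Moreover $R$ does not depend on $y$, $s$ or the polarizations.
It therefore cancels in any ratio of structure functions in $b_T$ space, such as the ratio of the linearly polarized and unpolarized gluon contributions.
As for the LDMEs in~\cite{Brambilla:2020ojz,Copeland:2026}, the gluon correlators in \eqref{eq:Sigmas} are independent of the bound state, which enters only through the kernels.

\section{Calculation of the interference shape function at NLO}
\label{sec:nlo}

From now on $b_T\ll1/\lqcd$.
To first order in $g$,
\begin{equation}
W=1-i\big[\theta^e(0)-\theta^e(\bm b_\perp)\big]T^e\,,\quad
\theta(x)=g\int_{-\infty}^0\!ds\,\big[n\cd A(x+sn)-\bn\cd A(x+s\bn)\big]\,.
\end{equation}
In Feynman gauge and $d=4-2\eps$ the gluon propagator is $-g^{\mu\nu}D(x)$, with
$D(x)=\Gamma(1-\eps)(-x^2)^{\eps-1}/(4\pi^{2-\eps})$.
Acting on the fields generated by the two lines, $E_z=-\partial_zA^0-\partial_tA^z$ reduces to $n\cd\partial$ and $\bn\cd\partial$.
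Both integrals over $s$ are then total derivatives, and
\begin{equation}
\langle gE_z^c(x)\,\theta^e(x')\rangle=-2g^2\delta^{ce}D(x-x')\,.
\end{equation}
At $z=0$ the transverse components cancel between the two lines.
With the ordering of \eqref{eq:avg} and the $\overline{\rm MS}$ coupling one finds
\begin{align}
\label{eq:w}
&\big\langle\cE_i^c(t)\,\big[\theta^e(0)-\theta^e(\bm b_\perp)\big]\big\rangle=\frac{2\as}{\pi}\,\delta^{ce}\delta_{iz}\,w(t)\,,
\nn\\
&w(t)=N_\eps\Big[(b_T^2-t^2-i0)^{\eps-1}-(-t^2+i0)^{\eps-1}\Big]\,,
\end{align}
where $N_\eps=\Gamma(1-\eps)(\mu^2e^{\gamma_E}/4)^\eps$.
Using $f^{aa'c}f^{aa'e}=N_c\delta^{ce}$, the average in $\Sigma_P$ is $-2\as N_c\,w/\pi$, so that
\begin{equation}
\label{eq:SP}
\Sigma_P=\frac{i\as N_c}{\pi m}\int_0^\infty\!dt\,\cK_P(t)\,w(t)\,.
\end{equation}

The second term of $w$ is the virtual correction.
It contributes a constant $\Sigma_P(\infty)$ of order $\as v^2$, which affects only the normalization, and of which we shall need only the dependence on $\mu$.
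The first term is finite for $\eps\to0$.
Writing it as $b_T^{-1}\int_0^\infty d\omega\,e^{i\omega t}\sin\omega b_T$, and setting $2m=M$ in the prefactor, gives
\begin{align}
\label{eq:SPF}
&\Sigma_P(b_T)-\Sigma_P(\infty)=-\frac{2\as N_c}{\pi Mb_T}\int_0^\infty\frac{d\omega}{\omega}\,F(\omega)\sin\omega b_T\,,
\\
\label{eq:Fdef}
&F(\omega)=-i\omega\int_0^\infty\!dt\,e^{i\omega t}\cK_P(t)
=-\frac{\omega}{\phi(0)}\,\partial_z\Big[\frac{1}{h_o-E-\omega-i0}\,z\phi\Big]_{\bm r=0}\,.
\end{align}
Since $\sin(\omega b_T)/(\omega b_T)$ is the angular average of a plane wave, the corresponding term of $R=\int d^2\bm k_\perp\,e^{-i\bm k_\perp\cdot\bm b_\perp}R(k_T)$ is
\begin{equation}
\label{eq:Rk}
\Delta R(k_T)=-\frac{\as N_c}{\pi^2Mk_T}\int_{-\infty}^\infty\frac{dy'}{\cosh y'}\,\re F(k_T\cosh y')\,.
\end{equation}
In other words, the eikonal probability $\as N_c\,d^2\bm k_\perp dy'/(\pi^2k_T^2)$ to emit a gluon of energy $\omega=k_T\cosh y'$ is multiplied by $1-k_T^2\,\re F(\omega)/(M\omega)$.

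For $\omega\gg mv^2$, \eqref{eq:Fdef} gives $F\to1$, and the virtual term becomes scaleless.
Hence
\begin{equation}
\label{eq:linear}
\Sigma_P=-\frac{\as N_c}{Mb_T}\qquad\text{for}\quad mv^2\ll1/b_T\ll M\,.
\end{equation}
This limit can be tested in full QCD.
The squared tree amplitude for $gg\to{}^1S_0^{[1]}g$ is proportional to~\cite{Baier:1983va,Kuhn:1992qw}
\begin{equation}
\label{eq:tree}
\frac{M^8+\hat s^4+\hat t^4+\hat u^4}{\hat s\hat t\hat u}\,
\bigg[\frac{M^2(\hat s\hat t+\hat t\hat u+\hat u\hat s)}{(\hat s-M^2)(\hat t-M^2)(\hat u-M^2)}\bigg]^2\,,
\end{equation}
where the first factor is the result for a point-like particle.
With $\hat t\hat u=\hat sk_T^2$, and $\hat s-M^2\simeq2M\omega$ for a soft gluon, the second factor is
\begin{equation}
\bigg[1+\frac{\hat s\,k_T^2}{M^2(\hat s-M^2-k_T^2)}\bigg]^{-2}=1-\frac{k_T^2}{M\omega}+\cO(\lambda^2)\,.
\end{equation}
This agrees with \eqref{eq:Rk} for $F=1$ in sign, size and angular dependence.

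At lower energies the potentials matter.
At leading order $V_s=-2\gamma/(mr)$ and $V_o=2\rho\gamma/(mr)$, with $\gamma=mC_F\as/2$ and $\rho=1/(N_c^2-1)$.
The required $P$-wave Coulomb Green function is the one that appears in orthopositronium decay~\cite{Manohar:2003xv,Voloshin:2003hh} and in radiative $\Upsilon$ decay~\cite{GarciaiTormo:2004jw}.
Let $\kappa^2=-m(E+\omega+i0)$ and $\nu=\gamma/\kappa$, and write the bracket in \eqref{eq:Fdef} as $z\,u(r)$.
Then $F=-\omega\,u(0)/\phi(0)$, where
\begin{equation}
\label{eq:radial}
-u''-\frac4r\,u'+\Big(\frac{2\rho\gamma}{r}+\kappa^2\Big)u=m\phi\,.
\end{equation}
An integration by parts in $1/x$ shows that
\begin{equation}
u_0(r)=\frac{\kappa^3}{6}\int_0^1\!dx\,\frac{1-x^2}{x^4}\,e^{-\rho\nu\ell}\,e^{-\kappa r/x}\,,\qquad \ell=\ln\frac{1+x}{1-x}\,,
\end{equation}
solves the homogeneous equation.
It decays at infinity and behaves as $1/(3r^3)$ at the origin.
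Multiplying \eqref{eq:radial} by $r^4u_0$ and integrating therefore gives $u(0)=m\int_0^\infty dr\,r^4u_0\,\phi$, or
\begin{equation}
\label{eq:Fgen}
F(\omega)=\frac{\omega}{\omega+E}\int_0^1\!dx\,4x(1-x^2)\,e^{-\rho\nu\ell}\int_0^\infty\!d\sigma\,\frac{\sigma^4e^{-\sigma}}{24}\,\frac{\phi(\sigma x/\kappa)}{\phi(0)}\,.
\end{equation}
This holds for any $S$ state, and is continued to $\omega>|E|$ with $\kappa=-i\sqrt{m(\omega+E)}$.

For the ground state $\phi\propto e^{-\gamma r}$, so the inner integral is $(1+\nu x)^{-5}$ and the prefactor is $1-\nu^2$.
Taking $e^{-\ell}$ as the integration variable leaves an Euler integral:
\begin{equation}
\label{eq:F1S}
F_{1S}(\omega)=\frac{32\,(1-\nu)}{(1+\nu)^4(2+\rho\nu)(3+\rho\nu)}\;
{}_2F_1\Big(5,\,2+\rho\nu;\,4+\rho\nu;\,\frac{\nu-1}{\nu+1}\Big)\,,
\end{equation}
with $\nu=(1-\hat\omega-i0)^{-1/2}$ and $\hat\omega=\omega/|E|$.
Equations \eqref{eq:SPF} and \eqref{eq:F1S} fix the $b_T$ dependence of $R$ at order $\as$ with no free parameter.

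The function $F$ varies on the scale of the binding energy, and nothing special happens at $\omega\sim mv$.
For small $\omega$ one has $F_{1S}\to-\hat\omega/[(2+\rho)(3+\rho)]$, so the correction changes sign and then switches off, as it should for gluons that see a neutral particle.
The fixed-order result \eqref{eq:tree} does not have this property.
At large $N_c$, where $\rho=0$, the result is elementary:
\begin{equation}
F_{1S}=1-\frac{4}{\hat\omega}+\frac{8}{3\hat\omega^2}\Big[1-(1-\hat\omega-i0)^{3/2}\Big]\,.
\end{equation}

The expansion at large $\omega$ follows for any $S$ state from $\phi(r)/\phi(0)=1-\gamma r+(\gamma^2/3-mE/6)r^2+\dots$.
With the weight $4x(1-x^2)$ of \eqref{eq:Fgen}, the averages of $x$, $x^2$, $\ell$, $x\ell$ and $\ell^2$ are
$\frac{8}{15}$, $\frac13$, $\frac43$, $\frac{2+16\ln2}{15}$ and $\frac{16\ln2-4}{3}$.
Thus
\begin{align}
\label{eq:Fexp}
&F=1-\frac{4i}{3}\,\frac{(2+\rho)\gamma}{\sqrt{m\omega}}+\frac{F_1}{\omega}+\dots\,,\qquad
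\frac{F_1}{m}=\frac{2E}{3m}-\frac{c_*}{4}C_F^2\as^2\,,
\nn\\
&c_*=\frac13\Big[10+(2+16\ln2)\rho+(8\ln2-2)\rho^2\Big]\,,
\end{align}
with $c_*\simeq3.90$ for $N_c=3$.
The half-integer powers are imaginary and drop out of \eqref{eq:Rk}, which for $k_T\gg mv^2$ becomes
\begin{equation}
\label{eq:tail}
\Delta R(k_T)=\frac{\as N_c}{\pi^2k_T^2}\bigg[-\frac{\pi k_T}{M}-\frac{2E}{3m}+\frac{c_*}{4}C_F^2\as^2+\dots\bigg]\,.
\end{equation}
The bracket adds to the Sudakov logarithm $\ln(M^2/k_T^2)$ of the leading-power spectrum.
At $k_T=M/4$ its first term is $28\%$ of that logarithm.

The last term of \eqref{eq:tail} survives at fixed order in $\as$ when $E\to0$ and $k_T/M\to0$.
A term of order $\lambda^j$ can reach leading power only through $2j$ Coulomb exchanges, each giving $\as\sqrt{m/k_T}$, and one more power of $\as$ is needed for the emitted gluon.
It is shown next that $\Sigma_1$ and $\Sigma_8$ start at order $\as^2$.
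The leading-power spectrum therefore has the form of a point-like color singlet through NNLO, and the $c_*$ term is the complete deviation from it at order $\as^3$ and $k_T\neq0$.

\section{Calculation of the $S$-wave shape functions at NNLO}
\label{sec:nnlo}

If no gluon is attached to $W$, then $\Sigma_1$ vanishes by the subtraction in \eqref{eq:Sigmas} and $\Sigma_8$ vanishes because $d^{aac}=0$.
One attachment gives $f^{eaa'}$, which vanishes against $\delta^{aa'}$ and $d^{aa'c}$.
Two attachments are thus needed, and at order $g^4$ there is no room for any further vertex.

The commutator terms of $W$ drop out for the same reason, so its second-order term may be replaced by half the square of the first-order one.
The contraction of the two attachments with each other cancels against the denominator of \eqref{eq:avg}.
What remains is a product of two correlators \eqref{eq:w}.
The color factors follow from ${\rm tr}\,T^eT^f=N_c\delta^{ef}$, $d^{aa'c}(T^eT^f)^{aa'}=\frac{N_c}{2}d^{cef}$ and $d^{cef}d^{cef}=(N_c^2-1)(N_c^2-4)/N_c$:
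\begin{equation}
\label{eq:S18}
\Sigma_1=\frac{2\as^2}{\pi^2}\int_{12}\cK_1\,w(t_2)w(t_1)\,,\qquad
\Sigma_8=\frac{N_c^2-4}{4}\,\frac{2\as^2}{\pi^2}\int_{12}\cK_8\,w(t_2)w(t_1)\,.
\end{equation}
These expressions hold for any value of $mv^2b_T$.

For $mv^2b_T\ll1$, which includes $q_T\sim mv$, they can be evaluated in closed form.
In four dimensions $w\sim b_T^2/t^4$ at late times, so only $t\lesssim b_T$ contributes.
Up to relative corrections of order $(mv^2b_T)^{1/2}$ the motion is then free and $\phi$ is constant.
Using $z(t)=z+2p_zt/m$, $z|\bm r=0\rangle=0$ and $\langle\phi|p_z=0$ in \eqref{eq:kernels},
\begin{equation}
\cK_1=\cK_8=\frac{2i\,t_1}{m}\,.
\end{equation}
With $L=\ln(\mu^2b_T^2e^{2\gamma_E}/4)$, the inner integral is
\begin{align}
\int_0^{t}\!dt_1\,t_1w(t_1)&=\frac{N_\eps}{2\eps}\Big[b_T^{2\eps}-(b_T^2-t^2-i0)^\eps+(-t^2+i0)^\eps\Big]
\nn\\
&=\frac{1}{2\eps}+\frac12\Big[L+\ln(-t^2+i0)-\ln(b_T^2-t^2-i0)\Big]+\cO(\eps)\,.
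\end{align}
The ultraviolet pole contributes $2\as\Sigma_P/(\pi N_c\eps)$ to $\Sigma_1$, with $\Sigma_P$ the $d$-dimensional expression \eqref{eq:SP}.
The TMDShF \eqref{eq:old} therefore cannot be renormalized at this order without the $P$-wave octet operator.

After the pole is subtracted, we write $\ln(-t^2+i0)=\ln(-t^2-i0)+2\pi i$.
The integrand is then analytic in the first quadrant, and the contour can be rotated to $t=ib_T\sigma$.
The outer integral becomes
\begin{align}
&\frac{i}{2b_T}\int_0^\infty\!d\sigma\,\Big(\frac{1}{1+\sigma^2}-\frac{1}{\sigma^2}\Big)\Big(L+2\pi i+\ln\frac{\sigma^2}{1+\sigma^2}\Big)
\nn\\
&\qquad=\frac{i\pi}{4b_T}\big(L+2-2\ln2+2\pi i\big)\,.
\end{align}
Here $\sigma^{-2}$ and $\sigma^{-2}\ln\sigma$ are scaleless and integrate to zero, as does $\ln\sigma/(1+\sigma^2)$.
The integrals of $\ln(1+\sigma^2)/(1+\sigma^2)$ and $\ln(1+\sigma^2)/\sigma^2$ are $\pi\ln2$ and $\pi$.
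In the $\overline{\rm MS}$ scheme one obtains
\begin{equation}
\label{eq:S1res}
\Sigma_1=-\frac{2\as^2}{\pi Mb_T}\big(L+2-2\ln2+2\pi i\big)\,,\qquad
\Sigma_8=\frac{N_c^2-4}{4}\,\Sigma_1\,.
\end{equation}
For $mv^2\ll1/b_T\ll M$ the TMDShF of~\cite{Echevarria:2019ynx} is thus
\begin{equation}
\label{eq:oldres}
\tilde S_{\eta_Q}\big[{}^1S_0^{[1]}\big](b_T;\mu)=\ldme\,\bigg[1-\frac{4\as^2}{\pi Mb_T}\big(L+2-2\ln2\big)+\dots\bigg]\,.
\end{equation}
This confirms the expectation of~\cite{Echevarria:2019ynx} that it differs from the LDME beyond one loop.
The difference is, however, power suppressed, and smaller than the interference term \eqref{eq:linear} by a factor of order $\as/N_c$.

\section{Evolution of the hard part and resummation}
\label{sec:rg}

The scale dependence found above must cancel against that of the hard coefficients, which is known independently.
This provides a second test of the theorem.
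The one-loop anomalous dimension of $gg\to Q\bar Q$ is~\cite{Becher:2009kw,Ferroglia:2009ii}
\begin{align}
\Gamma=\frac{\as}{\pi}\bigg[&\bm T_A\cd\bm T_B\,\ln\frac{\mu^2}{-\hat s-i0}
+\sum_{I=Q,\bar Q}\,\sum_{j=A,B}\bm T_I\cd\bm T_j\,\ln\frac{m\mu}{2p_I\cd k_j}
\nn\\
&-\bm T_Q\cd\bm T_{\bar Q}\,\vartheta\coth\vartheta-C_F-\frac{\beta_0}{2}\bigg]\,,
\end{align}
where $\bm T_i$ are the color charges, $\vartheta$ is the cusp angle of the heavy quarks and $\beta_0=\frac{11}{3}N_c-\frac23n_f$.
The imaginary part of $\vartheta\coth\vartheta$ is the Coulomb phase, which is reproduced by the potentials, and its real part is $1+\cO(\bm p^2)$.

Inserting $2p_Q\cd k_{A,B}=2p_{\bar Q}\cd k_{B,A}=\hat s\,(1\mp\beta_z)/2$ gives
\begin{equation}
\Gamma=\Gamma_1+\frac{\as}{\pi}\Big[-\frac{1-i\pi}{2}\,(\bm T_Q+\bm T_{\bar Q})^2+\beta_zX\Big]+\cO(\bm p^2)\,,
\end{equation}
where $X=(\bm T_Q-\bm T_{\bar Q})\cd(\bm T_A-\bm T_B)$.
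The color-independent part $\Gamma_1$ is compensated by the TMDs and cancels in the ratios $c_i$.
The Fierz identity gives $X\,t^at^{a'}=-N_ct^at^{a'}-\frac12\delta^{aa'}$, $X\,t^{a'}t^a=N_ct^{a'}t^a+\frac12\delta^{aa'}$ and $X\delta^{aa'}=-4[t^a,t^{a'}]$, that is
\begin{equation}
X\tau_1=-\frac{4}{N_c}\tau_P\,,\qquad
X\tau_8=-\frac{N_c^2-4}{N_c}\tau_P\,,\qquad
X\tau_P=-2N_c\tau_1-N_c\tau_8\,.
\end{equation}
Acting on the bracket of \eqref{eq:op}, and defining $\Omega=N_c(1-i\pi)/2$, one finds
\begin{equation}
\label{eq:rge}
\frac{dc_8}{d\ln\mu}=-\frac{\as}{\pi}\,\Omega\,c_8\,,\qquad
\frac{dc_P}{d\ln\mu}=-\frac{\as}{\pi}\Big[\Omega\,c_P+\frac{4}{N_c}+\frac{N_c^2-4}{N_c}\,c_8\Big]\,.
\end{equation}
The $S$-wave part of $\beta_z^2X\tau_P$ gives in addition $dc_v/d\ln\mu=-2\as N_c\,c_P/(3\pi)$, apart from a term proportional to $C_F$ which compensates the running of the LDME.

At lowest order, the invariance of \eqref{eq:main} then requires
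\begin{equation}
\frac{d\Sigma_1}{d\ln\mu}=\frac{\as}{\pi}\frac{4}{N_c}\Sigma_P\,,\qquad
\frac{d\Sigma_8}{d\ln\mu}=\frac{\as}{\pi}\frac{N_c^2-4}{N_c}\Sigma_P\,,\qquad
\frac{d\Sigma_P}{d\ln\mu}=\frac{2\as N_c}{3\pi}\frac Em\,.
\end{equation}
The first two relations are satisfied by \eqref{eq:linear} and \eqref{eq:S1res}.
For the third, \eqref{eq:Fdef} and \eqref{eq:Fexp} show that $\cK_P$ contains a term $-iF_1t$ at small $t$.
Since $w\to1/t^2$ there, \eqref{eq:SP} gives $d\Sigma_P/d\ln\mu=\as N_cF_1/(\pi m)$, whose part proportional to $E$ is the required one.
The $c_*$ part of $F_1$ has to cancel against the three-loop hard factor, and has not been checked independently.

The logarithms that accompany the linear term can now be summed.
The dipole coupling has no one-loop anomalous dimension~\cite{Pineda:2000gza}, so at this accuracy the $1/(Mb_T)$ terms of the shape functions contain no large logarithms at $\mu_b=2e^{-\gamma_E}/b_T$.
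At that scale only \eqref{eq:linear} is of order $\as$.
Integrating \eqref{eq:rge} from $\mu=M$, where $c_8=c_P=1$, gives $c_8=e^{\Omega\xi}$ and
\begin{align}
\label{eq:nll}
R\Big|_{\rm linear}&=-\frac{2N_c\,\as(\mu_b)}{Mb_T}\,
\re\bigg[e^{\Omega\xi}\Big(1+\frac{N_c^2-4}{N_c}\,\xi\Big)+\frac{4}{N_c\Omega}\big(e^{\Omega\xi}-1\big)\bigg]\,,
\nn\\
\xi&=\frac{2}{\beta_0}\ln\frac{\as(\mu_b)}{\as(M)}\,.
\end{align}
This sums all terms $\as^{j+1}\ln^j(Mb_T)/(Mb_T)$ in $R$.
The double and rapidity logarithms are those of the leading power and are resummed by the TMDs, so the linear correction to the cross section is obtained at next-to-leading logarithmic accuracy.
Its first terms are
\begin{equation}
R\Big|_{\rm linear}=-\frac{2N_c\,\as(M)}{Mb_T}\bigg[1+\frac{\as(M)}{4\pi}\,(\beta_0+3N_c)\ln\frac{M^2}{\mu_b^2}+\dots\bigg]\,.
\end{equation}
Binding effects correct \eqref{eq:nll} by powers of $(mv^2b_T)^{1/2}$.
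When these are not small, \eqref{eq:SPF} should be used.

\section{Conclusions}

The TMD factorization theorem for $pp\to\eta_Q+X$ has been extended to first order in $\lambda=\max(q_T,mv^2)/M$.
All corrections are collected in one spin-independent factor, which multiplies the leading-twist gluon TMDs in $b_T$ space and contains three shape functions.
The previously known TMDShF acquires its $b_T$ dependence at two loops, Eq.~\eqref{eq:oldres}.
The larger effect is the singlet-octet interference of Eqs.~\eqref{eq:SPF} and \eqref{eq:F1S}, which is already present at one loop.

For weakly coupled states and perturbative $b_T$ these functions need not be modeled.
If they are ignored, a fit will absorb them into the gluon TMD, although they cancel in ratios of structure functions in $b_T$ space.
The linear term also implies that $q_T$ slicing for $\eta_Q$ converges more slowly than for the Higgs boson, unless this term is subtracted.

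The fate of Glauber exchange at order $\lambda$ remains open, and the use of \eqref{eq:main} and \eqref{eq:nll} for hadronic collisions beyond next-to-leading order depends on it.
The results for the shape functions, which are vacuum matrix elements, do not.
The next logarithmic order of the linear term requires $C_P$ at one loop and $\Sigma_P$ at two loops, and strongly coupled states need a separate treatment of the kernels.

\end{document}
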